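\documentclass[11pt,reqno]{amsproc}

\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\OP}{O_{\mathbf{P}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[An Elementary Approach to L\'evy's Area Matrix]{An Elementary Approach to the Singular Values of L\'evy's Area Matrix}
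\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dela Cruz and Oberhauser recently computed the law of the singular values of the $d\times d$ matrix of L\'evy's areas, showed that it is determinantal, and found its scaling limits.
We give short proofs of these results.
The density is obtained without evaluating any integral over the orthogonal group: the key step is that a unitary matrix with all eigenvalues equal to $1$ is the identity.
The correlation kernel follows by integration by parts.
One estimate for this kernel yields both the Cauchy law and the sine-kernel limits, and an approximate eigenvector yields the Gaussian fluctuations of the largest singular values.
Every argument covers even and odd $d$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and independent standard Brownian motions $B^1,\dots,B^d$, and write $B=(B^1,\dots,B^d)$.
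The signed areas swept out by the pairs of coordinates up to time $t>0$,
\[
\bA_t^{i,j}=\frac12\left(\int_0^tB^i_s\,dB^j_s-\int_0^tB^j_s\,dB^i_s\right),
\]
form a random skew-symmetric matrix $\bA_t$, called L\'evy's area matrix.

\subsection*{The Singular Values.}
Put $n=\lfloor d/2\rfloor$.
The eigenvalues of $\bA_t$ are $\pm i\sigma_1,\dots,\pm i\sigma_n$ with $\sigma_k\ge0$, together with $0$ if $d$ is odd.
Dela Cruz and Oberhauser \cite{DO} found the law of the singular values $\sigma_1,\dots,\sigma_n$.
With $x_j=\pi\sigma_j/t$, their formula for the joint density can be written as
\begin{equation}\label{eq:main}
\frac1{n!}\left(\frac2t\right)^n\prod_{i<j}(x_j^2-x_i^2)(\tanh^2x_j-\tanh^2x_i)\prod_{j=1}^n(x_j\tanh x_j)^{d-2n}\sech x_j .
\end{equation}
They went on to identify \eqref{eq:main} as a determinantal point process (DPP) with an explicit kernel, and to describe its behaviour as $d\to\infty$.

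\subsection*{Contributions.}
We give simpler proofs of all three parts of this result, constants included.
\begin{enumerate}
\item \emph{The density} \cite[Theorem 2.2, Corollary 2.4]{DO}.
The original proof inverts the characteristic function by means of the Harish-Chandra integral, the exact Jacobian of block diagonalisation and Andr\'eief's identity, separately for each parity of $d$.
We need only the Jacobian, and only up to an unspecified constant.
The rest is a comparison of degrees of polynomials, Lemma \ref{lem:fourier}.

\item \emph{The kernel} \cite[Theorem 4.3]{DO}.
The original proof computes an LU decomposition of a Gram matrix and inverts both factors.
We check biorthogonality directly by integrating by parts.

\item \emph{The scaling limits} \cite[Theorems 5.1 and 5.3--5.5]{DO}.
The Cauchy law follows from the diagonal case of the sine-kernel limit and a bounded differences inequality, with no Tauberian theorem or recurrence relation.
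The largest singular values are handled by second moments, with no kernel asymptotics or large deviation bounds.
\end{enumerate}
The proofs give slightly more than is stated in \cite{DO}: they cover local statistics in odd dimension, and they show that the largest singular values are asymptotically independent.
No result of \cite{DO} is assumed.
We do not discuss the other topics of that article, such as the dynamics in $t$ and the joint law of $(B_t,\bA_t)$.

\subsection*{Previous Work.}
The characteristic function of the area is due to L\'evy \cite{Levy} in the plane and to Helmes and Schwane \cite{HS} in higher dimension.
We reduce it to $2\times2$ blocks as in \cite[Theorem 2.1]{DO}.
Our starting point is a series expansion of the kind introduced by L\'evy.
This particular series is recorded in \cite[Remark 6.1]{DO}, where it is credited to 2025 work of Dickinson.

The statement of Lemma \ref{lem:fourier} is Harish-Chandra's \cite{HC}; it is the operator form of his integral formula.
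In random matrix theory that formula underlies the P\'olya ensembles of F\"orster, Kieburg and K\"osters \cite{FKK} and the derivative principles of Kieburg and Zhang \cite{KZ}, and Kieburg \cite{Kieburg} found the biorthogonal functions of a general P\'olya ensemble.
These works offer a second route to the results for fixed $d$, which again passes through group integrals.
Closest to our proof of the lemma are Vergne's argument \cite{Vergne}, which uses the oscillator representation, and Miglioli's \cite{Miglioli}, which expresses the formula for the unitary group as the unitarity of a restriction map between Segal--Bargmann spaces.
Our version needs neither the radial part of the Laplacian nor spaces of holomorphic functions.
The passage from biorthogonal functions to correlation functions is standard \cite{Borodin,Mehta}.

As for the limits, it was already seen in \cite{DO} that the two poles of $\sech$ nearest the real axis produce the sine kernel, and we only shorten that computation.
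The approximation of the largest singular values by sums of squares appears as a heuristic in \cite[Remark 6.1]{DO}.
We prove it with the idea behind the Kato--Temple inequality \cite{Kato}.
Concentration of spectral measures through interlacing and bounded differences is a known device; see for instance \cite{GL}.
More recently, Zhao \cite{Zhao1,Zhao2} has studied the spectra of L\'evy's area and of related skew-symmetric matrices, allowing general covariances.
We do not use those results.

\subsection*{Outline.}
Section \ref{sec:density} computes the density of $\bA_t$.
Section \ref{sec:dpp} deduces \eqref{eq:main} together with the correlation kernel.
Section \ref{sec:limits} states and then proves the limit theorems, and Section \ref{sec:conclusion} comments on the scope of the method.
Appendix \ref{sec:aux} states three textbook facts used along the way.

\subsection*{Notation and conventions.}
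By Brownian scaling, $\frac\pi t\bA_t$ is the area at time $\pi$ of another Brownian motion.
\emph{In all proofs we therefore take $t=\pi$}, and we write $\bA=\bA_\pi$.
The space $\so(d)$ of real skew-symmetric matrices carries the inner product $\langle A,\Theta\rangle=\sum_{i<j}A_{ij}\Theta_{ij}$ and the associated Lebesgue measure.
A function on $\so(d)$ is \emph{invariant} if it is unchanged under $A\mapsto QAQ^\top$ for all $Q\in O(d)$.
We also use the following symbols.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$\varepsilon$ & The parity $d-2n\in\{0,1\}$\\
$M$ & The set of $n$ exponents $\{\varepsilon,\varepsilon+2,\dots,d-2\}$\\
$N$ & $\sum_{m\in M}m$, so that $\dim\so(d)=n+2N$\\
$\Delta(x)$ & $\det[x_j^m]_{m\in M,\,j\le n}=\prod_{i<j}(x_j^2-x_i^2)\prod_jx_j^\varepsilon$, homogeneous of degree $N$\\
$J(x)$ & $\bigoplus_{j=1}^n\left[\begin{smallmatrix}0&x_j\\-x_j&0\end{smallmatrix}\right]\oplus0_\varepsilon\in\so(d)$, for $x\in\R^n$\\
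$w(x)$ & The probability density $\frac1\pi\sech x$ on $\R$\\
$a_k$ & $1/(2k-1)$\\
$\sigma_{(k)}$ & The $k$-th largest of $\sigma_1,\dots,\sigma_n$\\
\bottomrule
\end{tabular}
\end{center}
Every element of $\so(d)$ is conjugate to some $J(x)$, and $|J(x)|=|x|$.
If, for each $m\in M$, $P_m$ is a monic polynomial of degree $m$ with the parity of $m$, then row operations give
\begin{equation}\label{eq:rows}
\det[P_m(x_j)]_{m\in M,\,j\le n}=\Delta(x).
\end{equation}

\section{The Density of L\'evy's Area}\label{sec:density}

This section has three steps:
\begin{enumerate}[label=\roman*.]
\item we expand $\bA$ in a series and read off its characteristic function,
\item we reduce the Fourier transform of an invariant function to a Fourier transform on $\R^n$,
\item we apply this reduction to the characteristic function.
\end{enumerate}

\subsection{A Series Expansion and the Characteristic Function}

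\begin{lemma}[Series expansion]\label{lem:series}
There are independent standard Gaussian vectors $X_1,Y_1,X_2,Y_2,\dots$ in $\R^d$ such that, in $L^2$,
\begin{equation}\label{eq:series}
\bA=\sum_{k\ge1}a_k\,(X_kY_k^\top-Y_kX_k^\top).
\end{equation}
The characteristic function $\chi(\Theta)=\E\,e^{i\langle\Theta,\bA\rangle}$ is invariant, and $\chi(J(\varphi))=\prod_{j=1}^n\sech(\pi\varphi_j/2)$.
\end{lemma}

\begin{proof}
For $i\ne j$ we have $\bA^{i,j}=\int_0^\pi\!\int_0^\pi\frac12\sgn(s-r)\,dB^i_r\,dB^j_s$.
Insert the Fourier series
\[
\tfrac12\sgn(s-r)=\frac2\pi\sum_{k\ge1}a_k\sin\big((2k-1)(s-r)\big),
\]
which converges in $L^2([0,\pi]^2)$.
This gives \eqref{eq:series} with $X_k+iY_k=\sqrt{2/\pi}\int_0^\pi e^{i(2k-1)s}\,dB_s$, and the sines and cosines appearing here are orthonormal on $[0,\pi]$.

Invariance of $\chi$ follows from that of the Gaussian law.
A product of two independent standard Gaussians has characteristic function $(1+s^2)^{-1/2}$.
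By \eqref{eq:series}, $\langle J(\varphi),\bA\rangle=\sum_j\varphi_j\bA^{2j-1,2j}$ is a sum of independent such products with coefficients $\pm a_k\varphi_j$.
Hence $\chi(J(\varphi))=\prod_j\prod_k(1+a_k^2\varphi_j^2)^{-1}$, and Euler's product for $\cosh$ finishes the proof.
\end{proof}

\subsection{The Fourier Transform of an Invariant Function}

On a Euclidean space $E$, let
\[
\cF h(x)=(2\pi)^{-\dim E/2}\int_Ee^{-i\langle x,y\rangle}h(y)\,dy
\]
be the unitary Fourier transform, and let $\gamma(x)=e^{-|x|^2/2}$.
For a complex polynomial $P$ of degree $k$,
\begin{equation}\label{eq:triangular}
\cF(P\gamma)=P(i\partial)\gamma=\big((-i)^kP+\text{terms of lower degree}\big)\gamma .
\end{equation}
To an invariant function $h$ on $\so(d)$ we associate the function $Rh(x)=\Delta(x)\,h(J(x))$ on $\R^n$.
The change of variables in Lemma \ref{lem:weyl} says that $R$ is a constant multiple of an $L^2$-isometry.

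\begin{lemma}[Restriction and the Fourier transform]\label{lem:fourier}
For every invariant $h\in L^2(\so(d))$,
\[
R\cF h=i^N\cF Rh .
\]
\end{lemma}

\begin{proof}
Call a polynomial on $\R^n$ \emph{alternating} if, like $\Delta$, it is antisymmetric and has parity $\varepsilon$ in each variable.
Let
\[
V=\{P\gamma:P\text{ an invariant polynomial on }\so(d)\},\qquad V'=\{P\gamma:P\text{ alternating}\},
\]
and call $\deg P$ the degree of $P\gamma$.
The Fourier transform commutes with orthogonal changes of variable, so by \eqref{eq:triangular} it maps each of $V$ and $V'$ onto itself.

The map $R$ sends $V$ into $V'$, since permutations and sign changes of the $x_j$ act on $J(x)$ by conjugation.
It is injective, so it raises the degree of each homogeneous component by exactly $N$.
It is also onto.
Indeed, an alternating polynomial is $\prod_jx_j^\varepsilon$ times an antisymmetric polynomial in the $x_j^2$, hence $\Delta$ times a symmetric polynomial in the $x_j^2$, and the latter is a polynomial in the power sums $\sum_jx_j^{2r}=\frac12\tr\big((-J(x)^2)^r\big)$.

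Now consider $T=i^N\cF^{-1}R^{-1}\cF R$ on the finite-dimensional space of elements of $V$ of degree at most $K$.
It is unitary.
By \eqref{eq:triangular}, it multiplies an element of degree $k$ by $i^N\,i^k\,(-i)^{k+N}=1$, up to terms of lower degree.
Thus all eigenvalues of $T$ equal $1$, and so $T$ is the identity.

This proves the claim on $V$.
Finally, $V$ is dense in the invariant part of $L^2$: approximate $h$ by a polynomial times $\gamma$, and average the polynomial over $O(d)$.
\end{proof}

\subsection{Inverting the Characteristic Function}

We write $\tanh x=(\tanh x_1,\dots,\tanh x_n)$.

\begin{theorem}[Density of the matrix]\label{thm:density}
The matrix $\bA_t$ has a continuous invariant density $f$.
With $x=\pi\lambda/t$ and $\Delta(x)\neq0$,
\[
f(J(\lambda))=\left(\frac\pi t\right)^{d(d-1)/2}\frac{\prod_{m\in M}m!}{\pi^n(2\pi)^N}\;\frac{\Delta(\tanh x)}{\Delta(x)}\prod_{j=1}^n\sech x_j .
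\]
\end{theorem}

Since $N=n(n-1+\varepsilon)$ and $\tanh^2=1-\sech^2$, this is the formula of \cite[Theorem 2.2]{DO} for both parities.

\begin{proof}
By Lemma \ref{lem:series}, $\chi$ decays exponentially.
So $\bA$ has the continuous invariant density $f=(2\pi)^{-N-n/2}\cF\chi$.
Moreover $R\chi(\varphi)=\det[\varphi_j^m\sech(\pi\varphi_j/2)]$.
Each column involves a single variable, so the Fourier transform can be taken column by column.
Lemmas \ref{lem:fourier} and \ref{lem:sech} give
\begin{align*}
(2\pi)^N\Delta(x)f(J(x))
&=\det\left[\frac1{2\pi}\int_\R e^{-ix_j\varphi}(i\varphi)^m\sech\frac{\pi\varphi}2\,d\varphi\right]\\
&=\det\big[(-1)^mw^{(m)}(x_j)\big].
\end{align*}
With $\tau=\tanh$ we have $-(\tau^kw)'=\big((k+1)\tau^{k+1}-k\tau^{k-1}\big)w$.
By induction, $(-1)^mw^{(m)}/m!$ is $w$ times a monic polynomial in $\tau$ of degree $m$ with the parity of $m$.
So \eqref{eq:rows} yields
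\begin{equation}\label{eq:tanh}
\det\left[\frac{(-1)^m}{m!}\,w^{(m)}(x_j)\right]=\Delta(\tanh x)\prod_{j=1}^nw(x_j),
\end{equation}
and the theorem follows.
\end{proof}

\section{The Determinantal Law of the Singular Values}\label{sec:dpp}

List $\sigma_1,\dots,\sigma_n$ in uniformly random order.
Their $k$-point correlation function $\rho_k$ is $n!/(n-k)!$ times the density of $(\sigma_1,\dots,\sigma_k)$.
For $m\ge0$ and real $x,y$, define
\[
p_m(x)=\Re\left(x+\frac{i\pi}2\right)^m,\qquad
q_m(y)=\frac{2(-1)^m}{m!}\,w^{(m)}(y),\qquad
K_d(x,y)=\sum_{m\in M}p_m(x)q_m(y).
\]
This is the kernel of \cite{DO}, with the functions indexed by degree.

\begin{theorem}[Law of the singular values]\label{thm:dpp}
The singular values of $\bA_t$ have the density \eqref{eq:main} on $(0,\infty)^n$.
They form a DPP:
\[
\rho_k(\sigma_1,\dots,\sigma_k)=\left(\frac\pi t\right)^k\det\left[K_d\left(\frac{\pi\sigma_i}t,\frac{\pi\sigma_j}t\right)\right]_{i,j=1}^k,\qquad k\le n,
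\]
and $\int_0^\infty p_lq_m=\delta_{lm}$ for $l,m\in M$.
Moreover $\bA_t$ has the law of $QJ(\sigma)Q^\top$, where $Q$ is Haar-distributed on $O(d)$ and independent of $\sigma$.
\end{theorem}

\begin{proof}
\textbf{Part 1: Biorthogonality.}
We have $\sum_{m\ge0}p_m(x)s^m/m!=e^{sx}\cos(\pi s/2)$.
For real $|s|<1$ the series is dominated by $e^{|s|(|x|+\pi/2)}$, so we may integrate it termwise against $w$.
The result is $1$ by Lemma \ref{lem:sech}, whence $\int_\R p_mw=\delta_{m0}$.
For $l,m\in M$ the product $p_lq_m$ is even.
Integrating by parts and using $p_l'=l\,p_{l-1}$, we get
\[
\int_0^\infty p_lq_m=\frac{(-1)^m}{m!}\int_\R p_l\,w^{(m)}=\frac1{m!}\int_\R p_l^{(m)}\,w=\delta_{lm}.
\]

\textbf{Part 2: Density and correlations.}
Let $G_k=\det[K_d(x_i,x_j)]_{i,j=1}^k$ and $G_0=1$.
By \eqref{eq:rows} and \eqref{eq:tanh},
\[
G_n=\det[p_m(x_j)]\,\det[q_m(x_j)]=\left(\frac2\pi\right)^n\Delta(x)\,\Delta(\tanh x)\prod_{j=1}^n\sech x_j .
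\]
By Lemma \ref{lem:weyl} the density of the singular values is proportional to $\Delta(x)^2f(J(x))$, and hence to $G_n$ by Theorem \ref{thm:density}.

Part 1 gives $\int_0^\infty K_d(x,x)\,dx=n$ and $\int_0^\infty K_d(x,y)K_d(y,z)\,dy=K_d(x,z)$.
It follows that
\[
\int_0^\infty G_{k+1}\,dx_{k+1}=(n-k)\,G_k .
\]
Indeed, the permutations fixing $k+1$ contribute $nG_k$.
The others arise by inserting $k+1$ into the cycles of a permutation of $\{1,\dots,k\}$, in one of $k$ places, and they contribute $-kG_k$.
Iterating down to $k=0$ shows that the density is $G_n/n!$, which is \eqref{eq:main}.
Stopping at $k$ shows that $\rho_k=G_k$.

\textbf{Part 3: Singular vectors.}
Write $\bA=UJ(\sigma)U^\top$ with $U\in O(d)$, and let $Q'$ be an independent Haar matrix.
Then $\bA$ has the law of $Q'\bA Q'^\top$, and $Q=Q'U$ is Haar-distributed and independent of $\sigma$.
\end{proof}

\section{Scaling Limits}\label{sec:limits}

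We now let $d\to\infty$, and state the three limit theorems before proving them.
Put $\varrho(x)=(x^2+\pi^2/4)^{-1}$, which is a probability density on $(0,\infty)$.

\subsection{Global Statistics}

The matrices for different $d$ may be defined on a common probability space in any way.

\begin{theorem}[Cauchy law]\label{thm:global}
Almost surely, $\frac1n\sum_{k=1}^n\delta_{\sigma_k}$ converges weakly to the law of the absolute value of a centred Cauchy variable with scale $t/2$.
This law has density $\frac\pi t\varrho(\frac{\pi\sigma}t)$.
\end{theorem}

\subsection{Local Statistics}

Let $S(u)=\sin(\pi u)/(\pi u)$.
Let $D(s)$ be the Fredholm determinant $\det(I-K)$ of the kernel $K(u,v)=S(u-v)$ on $(-s,s)$, and let $D_\pm(s)$ be that of the kernel $S(u-v)\pm S(u+v)$ on $(0,s)$.
For $x_0\ge0$, set
\[
\widetilde K_d(u,v)=\frac{e^{-2x_0(u-v)}}{n\varrho(x_0)}\,K_d\left(x_0+\frac u{n\varrho(x_0)},\,x_0+\frac v{n\varrho(x_0)}\right).
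\]
The exponential factor cancels in determinants, so $\widetilde K_d$ is a correlation kernel for the rescaled points $u_k=n\varrho(x_0)(\pi\sigma_k/t-x_0)$.

\begin{theorem}[Bulk and smallest singular values]\label{thm:local}
The following limits hold for every $s>0$, and uniformly for $u,v$ in compact subsets of $\R$.
\begin{enumerate}[label=(\roman*)]
\item If $x_0>0$, then $\widetilde K_d(u,v)\to S(u-v)$ and $\PP(|u_k|\ge s\text{ for all }k)\to D(s)$.
\item If $x_0=0$, then $\widetilde K_d(u,v)\to S(u-v)\pm S(u+v)$ and $\PP\big(\frac{4n}{\pi t}\sigma_{(n)}\ge s\big)\to D_\pm(s)$, with the upper sign along even $d$ and the lower sign along odd $d$.
\end{enumerate}
\end{theorem}

\begin{remark}[The form of the limits]
In the notation of \cite{DO}, $D(s)=1-F_{\rm sine}(\pi s)$.
The expression given there for the smallest singular value is $D_+$, rewritten by the classical identity
\[
\log D_\pm(s)=\frac12\log D(s)\mp\frac12\int_0^s\sqrt{-(\log D)''(r)}\,dr ;
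\]
see \cite[Equation (8)]{Ehrhardt}.
\end{remark}

We write $\OP(b_d)$ for random variables which form a tight sequence after division by $b_d$.

\begin{theorem}[Largest singular values]\label{thm:largest}
For each $d$ there are independent Gamma variables $\Gamma_1,\Gamma_2,\dots$ with shape $d$ and unit scale such that, for every fixed $k$,
\[
\sigma_{(k)}=\frac{t}{\pi(2k-1)}\,\Gamma_k+\OP(1).
\]
Consequently
\[
\sqrt n\left(\frac{\sigma_{(k)}}n-\frac{2t}{\pi(2k-1)}\right)\xrightarrow{\ \mathrm{law}\ }\mathcal N\left(0,\frac{2t^2}{\pi^2(2k-1)^2}\right),
\]
jointly for finitely many $k$ and with independent limits.
\end{theorem}

\subsection{Proof for the Bulk and the Smallest Singular Values}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $x$ and $y$ be the two arguments of $K_d$ in the definition of $\widetilde K_d$, and put
\[
z=x+\tfrac{i\pi}2,\qquad \zeta=y+\tfrac{i\pi}2,\qquad \zeta_0=x_0+\tfrac{i\pi}2 .
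\]
Then $z$ and $\zeta$ are $\zeta_0+O(1/n)$, and $\varrho(x_0)=|\zeta_0|^{-2}$.
All estimates below are uniform for bounded $u,v$.

\textbf{Part 1: Reduction to two poles.}
The principal parts of $\sech y$ at $\pm i\pi/2$ add up to $\pi/(y^2+\pi^2/4)$, which equals $-2\Im\zeta^{-1}$ for real $y$.
What remains of $\sech$ is holomorphic in the disc with centre $x_0$ and radius $|x_0+3i\pi/2|$.
Fix $r$ strictly between $|\zeta_0|$ and this radius.
Cauchy's estimate for the remainder gives, for large $d$ and all $m$,
\[
q_m(y)=-\frac4\pi\Im\zeta^{-m-1}+O(r^{-m}).
\]
Multiply by $p_m(x)=\frac12(z^m+\bar z^m)$ and sum over $m\in M$.
Since $|z|/r$ stays below a constant less than $1$,
\begin{equation}\label{eq:L}
K_d(x,y)=L(x,y)+(-1)^dL(-x,y)+O(1),\qquad
L(x,y)=-\frac2\pi\Im\sum_{m\in M}\frac{(x+i\pi/2)^m}{(y+i\pi/2)^{m+1}} .
\end{equation}

\textbf{Part 2: A Riemann sum.}
Let $c=(u-v)\bar\zeta_0$.
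Then $z/\zeta=1+c/n+O(n^{-2})$, so $(z/\zeta)^m=e^{cm/n}+O(1/n)$ for $m\in M$.
The points $m/n$ fill $[0,2]$ with spacing $2/n$.
Therefore
\[
\frac{L(x,y)}{n\varrho(x_0)}\longrightarrow-\frac1\pi\Im\left(\bar\zeta_0\int_0^2e^{c\theta}\,d\theta\right)=e^{2x_0(u-v)}S(u-v).
\]
If $x_0=0$, the same limit with $-u$ in place of $u$ handles $L(-x,y)$.
If $x_0>0$, the sum in $L(-x,y)$ is geometric, its terms are bounded, and its ratio $(\bar z/\zeta)^2$ tends to $(\bar\zeta_0/\zeta_0)^2\ne1$.
So $L(-x,y)=O(1)$ in that case.
With \eqref{eq:L}, this proves both limits of $\widetilde K_d$.

\textbf{Part 3: Gap probabilities.}
Let $I=(-s,s)$ in case (i) and $I=(0,s)$ in case (ii).
By inclusion--exclusion, for large $d$ the probability that $I$ contains no rescaled point is
\[
\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{I^k}\det[\widetilde K_d(v_i,v_j)]_{i,j=1}^k\,dv .
\]
Hadamard's inequality bounds the determinants by $C^kk^{k/2}$, so we may pass to the limit termwise.
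The limit is the series defining $D(s)$ or $D_\pm(s)$.
\end{proof}

\subsection{Proof of the Cauchy Law}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix $y\ge0$ and let $\nu=\#\{k:\sigma_k>y\}$.
Theorem \ref{thm:local}(i) at $u=v=0$ says that the probability densities $K_d(x,x)/n$ converge pointwise to $\varrho(x)$.
By Scheff\'e's lemma, $\E\nu/n\to\int_y^\infty\varrho$.

The number $\nu$ counts the eigenvalues of the Hermitian matrix $-i\bA$ above $y$, and it is a function of the $d$ independent paths $B^j$.
Changing one path changes one row and the corresponding column.
By Cauchy interlacing, $\nu$ exceeds the count for the untouched principal submatrix by $0$ or $1$, so $\nu$ changes by at most $1$.
Lemma \ref{lem:mcdiarmid} gives
\[
\PP(|\nu-\E\nu|\ge\delta n)\le2e^{-2\delta^2n^2/d},
\]
which is summable in $d$ for every $\delta>0$.
By the Borel--Cantelli lemma, almost surely $\nu/n\to\int_y^\infty\varrho$ for all rational $y\geq0$.
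\end{proof}

\subsection{Proof for the Largest Singular Values}

This proof uses only the series \eqref{eq:series}.

\begin{proof}[Proof of Theorem \ref{thm:largest}]
Let $H=-i\bA$, a Hermitian matrix whose $k$-th largest eigenvalue is $\sigma_{(k)}$.
Fix $k$ and put
\[
Z=\frac{X_k+iY_k}{\sqrt2},\qquad\Gamma_k=|Z|^2,\qquad e=\frac Z{|Z|},\qquad\lambda=a_k\Gamma_k .
\]
The $\Gamma_k$ have the stated joint law, and $\lambda=a_kd+\OP(\sqrt d)$.

\textbf{Part 1: An approximate eigenvector.}
We claim that
\begin{equation}\label{eq:quasi}
|(H-\lambda)e|^2=\OP(d),\qquad e^*(H-\lambda)e=\OP(1).
\end{equation}
Let $W$ be the series \eqref{eq:series} without its $k$-th term.
Then $H=a_k(ZZ^*-\bar ZZ^\top)-iW$, so
\[
(H-\lambda)e=-a_k(Z^\top Z)\,\bar e-iWe .
\]
As a sum of $d$ independent copies of a centred variable with finite variance, $Z^\top Z=\OP(\sqrt d)$.
Also $e^*(Z^\top Z)\bar e=|Z^\top Z|^2/\Gamma_k=\OP(1)$.
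This deals with the first term.

The entries of $W$ above the diagonal are centred and uncorrelated, with variance at most $2\sum_la_l^2=\pi^2/4$, and $W$ is independent of $Z$.
For any unit vector $b\in\mathbb C^d$ depending only on $Z$, it follows that
\[
\E\big[\,|b^*We|^2\,\big|\,Z\big]\le\frac{\pi^2}4\sum_{i<j}|\bar b_ie_j-\bar b_je_i|^2\le\frac{\pi^2}4 .
\]
Summing over the $d$ coordinate vectors $b$ gives $|We|^2=\OP(d)$, and $b=e$ gives $e^*We=\OP(1)$.
This proves \eqref{eq:quasi}.

\textbf{Part 2: $\sigma_{(k)}/d\to a_k$ in probability, for every $k$.}
By the first bound in \eqref{eq:quasi}, $H$ has an eigenvalue $a_ld+\OP(\sqrt d)$ for each fixed $l$.
With probability tending to $1$ these are distinct for $l=1,\dots,k$.
Hence $\PP(\sigma_{(k)}/d<a_k-\delta)\to0$ for all $\delta>0$.

Put $\xi_k=(\sigma_{(k)}/d)^2-a_k^2$, with $\sigma_{(k)}=0$ for $k>n$.
The negative part $\xi_k^-$ is at most $a_k^2$ and tends to $0$ in probability, so $\sum_k\E\xi_k^-\to0$ by dominated convergence.
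On the other hand,
\[
\E\sum_k\sigma_{(k)}^2=\E\sum_{i<j}(\bA^{i,j})^2=d(d-1)\sum_ka_k^2 ,
\]
so $\sum_k\E\xi_k\le0$.
Therefore $\sum_k\E\xi_k^+\le\sum_k\E\xi_k^-\to0$ as well.

\textbf{Part 3: The error is $\OP(1)$.}
Let $\delta_1\ge\dots\ge\delta_d$ be the eigenvalues of $H-\lambda$, so that $\delta_k=\sigma_{(k)}-\lambda$.
Let $\omega_j$ be the squared moduli of the coordinates of $e$ in a corresponding orthonormal eigenbasis.
Then $\sum_j\omega_j=1$, and \eqref{eq:quasi} reads
\[
\sum_j\omega_j\delta_j^2=\OP(d),\qquad\sum_j\omega_j\delta_j=\OP(1).
\]
By Part 2 there is $c>0$ such that, with probability tending to $1$, $|\delta_j|\ge cd$ for all $j\ne k$.
The first sum then gives $\sum_{j\ne k}\omega_j|\delta_j|=\OP(1)$ and $1-\omega_k=\OP(1/d)$.
The second now gives $\delta_k=\OP(1)$, which is the first assertion.
The Gaussian limit follows from the central limit theorem for $\Gamma_k$, since $d=2n+\varepsilon$.
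\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proofs separate the properties of L\'evy's area responsible for each result.
Orthogonal invariance and independence of the coordinates make the density a ratio of determinants.
The identity $\cos(\pi s/2)\int e^{sx}w(x)\,dx=1$ supplies the kernel, and the poles of $w$ at $\pm i\pi/2$ determine the Cauchy law and the sine-kernel limits.

The proof of Theorem \ref{thm:largest} uses none of the exact formulas.
It applies to any series \eqref{eq:series} whose coefficients $a_k$ are positive, strictly decreasing and square-summable, and gives $\sigma_{(k)}=a_k\Gamma_k+\OP(1)$.

\appendix
\section{Auxiliary Results}\label{sec:aux}

\begin{lemma}[Weyl's change of variables]\label{lem:weyl}
There is a constant $c_d>0$ such that, for every invariant measurable $h\ge0$,
\[
\int_{\so(d)}h(A)\,dA=c_d\int_{\R^n}h(J(x))\,\Delta(x)^2\,dx .
\]
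\end{lemma}

\begin{proof}
This is classical \cite[Section 3.14]{DK}; we recall the computation.
Outside null sets, $(Q,x)\mapsto QJ(x)Q^\top$ is a covering of $\so(d)$ by $O(d)/SO(2)^n\times\R^n$ of constant finite degree.
Its Jacobian does not depend on $Q$.
At $Q=I$ it is the determinant of $\Theta\mapsto[\Theta,J(x)]$ on the orthogonal complement of $J(\R^n)$.
The eigenvalues of this map are $\pm i(x_j\pm x_k)$ for $j<k$, together with $\pm ix_j$ if $d$ is odd.
Their product is $\Delta(x)^2$.
\end{proof}

\begin{lemma}[Laplace transform of $\sech$]\label{lem:sech}
For $|\Re s|<1$, we have $\int_\R e^{sx}w(x)\,dx=1/\cos(\pi s/2)$.
In particular, $w(x)=\frac1{2\pi}\int_\R e^{-ix\varphi}\sech(\pi\varphi/2)\,d\varphi$.
\end{lemma}

\begin{proof}
The substitution $u=e^{2x}$ gives Euler's integral $\frac1\pi\int_0^\infty\frac{u^{\alpha-1}}{1+u}\,du=1/\sin(\pi\alpha)$ with $\alpha=(1+s)/2$.
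For the second formula, take $s=i\varphi$ and apply Fourier inversion.
\end{proof}

\begin{lemma}[Bounded differences \cite{McDiarmid}]\label{lem:mcdiarmid}
Let $F$ be a measurable real function of $d$ independent random elements which changes by at most $1$ when one argument is changed.
Then $\PP(|F-\E F|\ge s)\le2e^{-2s^2/d}$ for all $s>0$.
\end{lemma}

\end{document}
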